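\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Boundary Contact in the Optimal Habitat Problem]{Boundary Contact of the Minimizers in the Optimal Habitat Problem in $\R^n$}
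\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sets $F\subset\Om$ of prescribed volume that minimize the positive principal eigenvalue of
\[
-\Delta u=\la(\ka\X_F-\X_{\Om\setminus F})u \ \text{ in }\Om,\qquad \p_\nu u=0\ \text{ on }\p\Om .
\]
We show that each connected component of a minimizer reaches $\p\Om$, for every bounded Lipschitz domain, every dimension and every admissible volume. Contact was previously known for small volumes and for special domains. A minimizer has at most $n$ components if $\Om\subset\R^n$ is convex and $C^2$. In smooth simply connected planar domains it can have arbitrarily many.
\end{abstract}
\maketitle

\section{Introduction}\label{s-intro}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. Let $\ka>0$, $\be\ge0$ and $0<A<|\Om|$. For $F\subset\Om$ put $m_F=\ka\X_F-\X_{\Om\setminus F}$. This paper is about the shape of the minimizers of
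\begin{equation}\label{e-prob}
\la=\inf_{|F|=A}\ \ \inf_{v\in H^1(\Om),\ \int m_Fv^2>0}\ \frac{\int_\Om|\nabla v|^2+\be\int_{\p\Om}v^2}{\int_\Om m_Fv^2}.
\end{equation}
The main case is the Neumann case $\be=0$. There we also assume $A<|\Om|/(1+\ka)$, which is the condition for $\la>0$. The problem goes back to Cantrell and Cosner \cite{CC}. The set $F$ is the favourable part of a habitat $\Om$, and a population with logistic growth survives when its diffusion rate is below the reciprocal of the principal eigenvalue.

\cite{LY} and \cite{LLNP} establish that a minimizing configuration $(u,U)$ exists. The function $u$ may be taken positive, and it solves
\begin{equation}\label{e-el}
-\Delta u=\la m_Uu\ \text{ in }\Om,\qquad \p_\nu u+\be u=0\ \text{ on }\p\Om.
\end{equation}
Its level sets have measure zero, and $U$ agrees with a superlevel set of $u$ up to a null set. We always take the open representative
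\[
U=\{x\in\Om: u(x)>c\},\qquad c>0.
\]

When $\be=0$, the best favourable region is expected to lie against $\p\Om$. This is proved for an interval in \cite{LY}. For rectangles and cylinders see \cite{BHR,KLY,LLNP}, where rearrangements are available. In \cite{LLNP} it is shown that radial sets are not optimal in a ball if $n\le4$. For a general smooth domain, Mazzoleni, Pellacci and Verzini \cite{MPV1} proved that the following hold \emph{when $A$ is sufficiently small}:
\begin{enumerate}[label=\roman*.]
\item $u$ has a unique local maximum point, and it lies on $\p\Om$;
\item $U$ is connected;
\item $\p U$ meets $\p\Om$, and $\HH(\p U\cap\p\Om)\ge CA^{(n-1)/n}$ with $C>0$ independent of $A$.
\end{enumerate}
They refined the small-volume picture in \cite{MPV2}. In \cite{MPV1} they point out that these properties are widely expected but unknown for arbitrary $A$. We prove that (iii) holds for all $A$, and that (i) and (ii) can fail.

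Our method comes from the work of Chanillo, Kenig and To \cite{CKT} on the composite membrane problem of \cite{CGIKO}. They vary the function and the set together, keeping the volume fixed. This gives a second variation inequality with the weight $1/|\nabla u|$ on the free boundary. They test it with functions concentrated near a point, and so exclude singular points in the plane. An unconstrained analogue appears in \cite{MW}, and \cite{FMP} carries this regularity theory over to optimal control problems in population dynamics. Here we use the same inequality to locate the set $U$. Our main result is proved in section \ref{s-contact}.

\begin{thm}\label{t-main}
Let $\be=0$ and let $(u,U)$ be a minimizing configuration. Then the closure of every connected component of $U$ meets $\p\Om$. If $\p\Om$ is $C^2$, the boundary of every component contains a nonempty relatively open subset of $\p\Om$ on which $u>c$. If $\p\Om$ is smooth, then
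\[
\HH(\p U\cap\p\Om)\ge CA^{(n-1)/n}\qquad\text{for all }0<A<|\Om|/(1+\ka),
\]
where $C>0$ depends only on $\Om$ and $\ka$.
\end{thm}

The first assertion remains true for $\be$ below an exterior Steklov eigenvalue (Theorem \ref{t-robin}). For convex $\Om$ it is enough that $\be<\sqrt\la$. On an interval, $\be=\sqrt\la$ is exactly the threshold at which the optimal set leaves the boundary \cite{HKL,LLNP}.

Next we count the components of $U$. In sections \ref{s-convex} and \ref{s-general} we prove:

\begin{thm}\label{t-convex}
Let $\be=0$, let $\Om$ be convex with $C^2$ boundary, and let $(u,U)$ be a minimizing configuration. For each component $U_j$ of $U$ put
\[
S_j=\p U_j\cap\p\Om\cap\{u>c\},\qquad N_j=\int_{S_j}\nu\,d\HH .
\]
Then the vectors $N_j$ are linearly independent. In particular $U$ has at most $n$ components. If $\Om$ is centrally symmetric, then $U$ is not.
\end{thm}

Thus radial sets are never optimal in a ball, in any dimension. The same proof shows that optimal sets in any flat torus are connected.

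\begin{thm}\label{t-many}
Let $\be=0$, $\ka>0$ and $J\ge2$. There are a smooth simply connected domain $\Om\subset\R^2$ and an admissible $A$ such that, for every minimizing configuration, $U$ has at least $J$ components and $u$ has at least $J$ local maximum points in $\ol\Om$.
\end{thm}

The proof of Theorem \ref{t-main} resembles Earnshaw's theorem in electrostatics. A component that stays away from $\p\Om$ can be translated at fixed volume. We sum the second variation over the $n$ directions, and test it with the derivatives of the potential that the component would create in all of $\R^n$. The energy of this potential outside $\Om$ then makes the sum negative. No regularity of the free boundary is required, because the concentrated test functions of \cite{CKT} show that its critical points contribute nothing to an integration by parts. Restricting functions on $\R^n$ to obtain Neumann test functions is a familiar device, see \cite{Fi}. Testing with derivatives in a convex domain, as we do for Theorem \ref{t-convex}, goes back to \cite{CH,Ma,LW,SZ}.

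Two questions are left open. We do not know whether the bound $n$ in Theorem \ref{t-convex} can be lowered to $1$, nor whether the maximum of $u$ is always attained on $\p\Om$.

\section{Second variation formula}\label{s-second}
Fix a minimizing configuration $(u,U)$. Put $k=\sqrt\la$, $\al=(1+\ka)\la$ and
\[
\E(v,w)=\int_\Om(\nabla v\cdot\nabla w+k^2vw)+\be\int_{\p\Om}vw,\qquad \E(v)=\E(v,v).
\]
Quadratic forms are applied to vector fields by summing over the coordinates. Equation \eqref{e-el} says that
\begin{equation}\label{e-weak}
\E(u,v)=\al\int_Uuv\qquad\text{for all }v\in H^1(\Om).
\end{equation}
We have $u\in W^{2,p}_{\rm loc}(\Om)$ for all $p<\infty$, so $u\in C^1(\Om)$. If $\be=0$ and $\p\Om$ is $C^2$, then $u\in W^{2,p}(\Om)$ and $u\in C^1(\ol\Om)$, and $u>0$ on $\ol\Om$ by Hopf's lemma.

By \eqref{e-prob}, $\al\int_Fv^2\le\E(v)$ for all $v\in H^1(\Om)$ and all $F$ with $|F|=A$. Taking $v=u+\phi$ and using \eqref{e-weak}, we get
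\begin{equation}\label{e-basic}
\al\int_\Om(\X_F-\X_U)(u+\phi)^2\le\E(\phi)-\al\int_U\phi^2
\end{equation}
whenever $|F|=A$ and $\phi\in H^1(\Om)$.

Define
\[
O=\{x\in\Om:\nabla u(x)\ne0\},\qquad \Ga=O\cap\{u=c\},\qquad d\mu=\frac{d\HH}{|\nabla u|}\ \text{ on }\Ga.
\]
Near a point of $\Ga$ there are $C^1$ coordinates $(x',y)$ with $y=u-c$. In these coordinates
\begin{equation}\label{e-coord}
dx=a(x',y)\,dx'dy,\qquad d\mu=a(x',0)\,dx',
\end{equation}
with $a$ continuous and positive. In particular each point of $\Ga$ lies on the boundary of exactly one component of $U$.

Conversely, the boundary of each component $U_1$ meets $\Ga$. Indeed $\Om\cap\p U_1\ne\emptyset$, so there is $x\in U_1$ that is closer to $\p U_1$ than to $\p\Om$. The largest ball in $U_1$ centred at $x$ touches $\{u=c\}$ at a point of $\Om$. As $\Delta u<0$ in $U_1$, Hopf's lemma gives $\nabla u\neq0$ at that point.

The first lemma is a version in $\R^n$ of the formula in \cite[Section 2]{CKT}.

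\begin{lem}\label{l-second}
Let $\psi\in C_c(O)$ satisfy $\int_\Ga\psi\,d\mu=0$, and let $\phi\in H^1(\Om)\cap C(\Om)$. Then
\begin{equation}\label{e-second}
\al c\int_\Ga(2\psi\phi-\psi^2)\,d\mu\le\E(\phi)-\al\int_U\phi^2.
\end{equation}
\end{lem}

\begin{proof}
For $g\in C_c(O)$ and $t>0$ let $F_t^g=\{u+tg>c\}$. This set differs from $U$ only at points of $\supp g$ where $|u-c|\le t\sup|g|$. Use a partition of unity and \eqref{e-coord}, and substitute $y=t\tau$. By dominated convergence, as $t\to0$,
\begin{equation}\label{e-vol}
|F_t^g|=A+t\int_\Ga g\,d\mu+o(t)
\end{equation}
and
\begin{align}
\int_\Om(\X_{F_t^g}-\X_U)\big((u+t\phi)^2-c^2\big)
&=t^2\int_\Ga\int_{-g}^02c(\tau+\phi)\,d\tau\,d\mu+o(t^2)\notag\\
&=ct^2\int_\Ga(2g\phi-g^2)\,d\mu+o(t^2).\label{e-gain}
\end{align}

Fix $\psi_0\in C_c(O)$ with $\psi_0\ge0$ and $\int_\Ga\psi_0\,d\mu=1$. For $0<\eta<1$ let $g_\pm=\psi\pm\eta\psi_0$. By \eqref{e-vol}, for small $t$ there is a set $F_t$ with $|F_t|=A$ and $F_t^{g_-}\subset F_t\subset F_t^{g_+}$. The set $F_t^{g_+}\setminus F_t^{g_-}$ has measure $2\eta t+o(t)$. On it $|(u+t\phi)^2-c^2|\le Ct$, with $C$ independent of $\eta$.

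Apply \eqref{e-basic} to $F_t$ and $t\phi$. Since $|F_t|=|U|$, we may subtract $c^2$ from $(u+t\phi)^2$. Divide by $t^2$ and use \eqref{e-gain} with $g=g_-$. Letting $t\to0$ and then $\eta\to0$ gives \eqref{e-second}.
\end{proof}

The next lemma adapts the idea of \cite[Section 3]{CKT}. We lower $u$ near one point at a small cost in energy, and restore the volume somewhere else.

\begin{lem}\label{l-layer}
There is a constant $C$ such that $|\{c<u<c+\ep\}|\le C\ep$ for all small $\ep>0$. Consequently $\mu(\Ga)\le C$.
\end{lem}

\begin{proof}
By compactness it suffices to prove the estimate in a neighbourhood of each $x_0\in\ol\Om$. Choose a ball $B\subset\Om$ centred at a point of $\Ga$, with $x_0\notin\ol B$. By \eqref{e-coord} there is $\te>0$ such that
\[
|B\cap\{c-\ep<u<c\}|\ge\te\ep\qquad\text{for small }\ep.
\]
Points have zero capacity, since $n\ge2$. So there is a Lipschitz function $\zeta$ that vanishes on $B$, equals $1$ on a ball $B'$ centred at $x_0$, and satisfies $9\,\E(\zeta)<\al c\te$.

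Let $\ep\le c/3$ be small, and suppose that $|B'\cap\{c<u<c+\ep\}|\ge\te\ep$. Choose sets
\[
T'\subset B'\cap\{c<u<c+\ep\},\qquad T\subset B\cap\{c-\ep<u<c\},
\]
each of measure $\te\ep$. Apply \eqref{e-basic} with $F=(U\setminus T')\cup T$ and $\phi=-3\ep\zeta$. On $T$ we have $u+\phi>c-\ep$, and on $T'$ we have $0\le u+\phi<c-2\ep$. Hence
\[
\al c\te\ep^2\le\al\te\ep\big((c-\ep)^2-(c-2\ep)^2\big)\le9\ep^2\E(\zeta),
\]
which contradicts the choice of $\zeta$. This proves the estimate.

If $g\in C_c(O)$ and $0\le g\le1$, then \eqref{e-coord} gives
\[
\int_\Ga g\,d\mu=\lim_{\ep\to0}\frac1\ep\int_{\{c<u<c+\ep\}}g\le C.
\]
Thus $\mu(\Ga)\le C$.
\end{proof}

We can now remove the restriction on the support of $\psi$. Let $\om$ be the finite measure
\[
d\om=\al\X_U\,dx+\al c\,d\mu .
\]

\begin{lem}\label{l-vector}
Let $\Psi:U\cup\Ga\to\R^n$ be bounded and Borel, with $\int_\Ga\Psi\,d\mu=0$. Then for every vector field $Y\in H^1(\Om)\cap C(\ol\Om)$,
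\begin{equation}\label{e-vector}
\int(2\Psi\cdot Y-|\Psi|^2)\,d\om\le\E(Y).
\end{equation}
\end{lem}

\begin{proof}
Since $\mu$ is finite, each $\Psi_i$ is a limit in $L^2(\mu)$ of functions in $C_c(O)$. After subtracting small multiples of $\psi_0$, these have mean zero. So \eqref{e-second} holds for $\psi=\Psi_i$ and $\phi=Y_i$. Sum over $i$, and use $2\Psi\cdot Y-|\Psi|^2\le|Y|^2$ in $U$.
\end{proof}

\section{A contact criterion for $\{u>c\}$}\label{s-criterion}
In this section $U_1$ is a nonempty union of components of $U$. We assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\ol{U_1}\subset\Om$;
\item $\be=0$ and $\p\Om$ is $C^2$.
\end{enumerate}
In both cases $\nabla u$ is continuous on $\ol{U_1}$. We write
\begin{gather*}
\Ga_1=\Ga\cap\p U_1,\qquad S_1=\p U_1\cap\p\Om\cap\{u>c\},\qquad N_1=\int_{S_1}\nu\,d\HH,\\
\rho_1=\al u\X_{U_1},\qquad d\om_1=\X_{U_1\cup\Ga_1}\,d\om .
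\end{gather*}
The set $S_1$ is empty in case (a), and relatively open in $\p\Om$ in case (b).

\begin{lem}\label{l-green}
For every vector field $Y\in H^1(\Om)\cap C(\ol\Om)$,
\begin{equation}\label{e-green}
\int Y\cdot\nabla u\,d\om_1=-\int_\Om\rho_1\dv Y+\al\int_{S_1}u\,Y\cdot\nu .
\end{equation}
Moreover,
\begin{equation}\label{e-ids}
\int|\nabla u|^2\,d\om_1=\int_\Om\rho_1^2-k^2\int_\Om\rho_1u,\qquad \int_{\Ga_1}\nabla u\,d\mu=N_1 .
\end{equation}
\end{lem}

\begin{proof}
We first show that for $Z\in H^1(\Om)\cap C(\ol\Om)$,
\begin{equation}\label{e-div}
\int_{U_1}\dv Z=\int_{S_1}Z\cdot\nu-\int_{\Ga_1}Z\cdot\nabla u\,d\mu .
\end{equation}
In case (a), the regularity of $Z$ will be used only near $\ol{U_1}$.

The function $\xi_\ep=\X_{U_1}\min\{(u-c)/\ep,1\}$ is Lipschitz in $\Om$, and its boundary values increase to $\X_{S_1}$ as $\ep\to0$. With $L_\ep=U_1\cap\{u<c+\ep\}$, the divergence theorem gives
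\[
\int_\Om\xi_\ep\dv Z=\int_{\p\Om}\xi_\ep Z\cdot\nu-\frac1\ep\int_{L_\ep}Z\cdot\nabla u .
\]
It remains to find the limit of the last term. Given $\tau>0$, write $Z\cdot\nabla u=g+h$ on $\ol{U_1}$, where $g$ and $h$ are continuous, $g=0$ on $\{|\nabla u|\le\tau\}$, and $|h|\le2\tau\sup|Z|$. By Lemma \ref{l-layer}, both $\ep^{-1}\int_{L_\ep}|h|$ and $\int_{\Ga_1}|h|\,d\mu$ are $O(\tau)$, uniformly in $\ep$.

For $g$ we use \eqref{e-coord} near each point of the compact set $\supp g\cap\{u=c\}$. In case (b) such a point may lie on $\p\Om$. There $\nabla u$ is nonzero and tangent to $\p\Om$. So $y=u-c$, extended as a $C^1$ function, and the signed distance $d$ to $\p\Om$ can be taken as two of the coordinates. Then $U$ is locally $\{d>0,\ y>0\}$, and \eqref{e-coord} holds in $\{d>0\}$. In each coordinate patch, $U_1$ either coincides with $U$ or is empty. It follows that
\[
\frac1\ep\int_{L_\ep}g\to\int_{\Ga_1}g\,d\mu .
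\]
Letting $\tau\to0$ proves \eqref{e-div}.

The choice $Z=\al uY$ gives \eqref{e-green}, and constant $Z$ gives the second identity in \eqref{e-ids}. For the first, take $Y=\nabla u$ in \eqref{e-green}. We have $-\Delta u=\rho_1-k^2u$ in $U_1$, and $\p_\nu u=0$ on $S_1$.
\end{proof}

For $v\in H^1(\R^n)$ define
\[
\Rm(v)=\int_{\R^n\setminus\Om}(|\nabla v|^2+k^2v^2)-\be\int_{\p\Om}v^2,
\]
so that
\begin{equation}\label{e-split}
\E(v)+\Rm(v)=\int_{\R^n}(|\nabla v|^2+k^2v^2).
\end{equation}
Let $\Phi_k>0$ be the decaying fundamental solution of $-\Delta+k^2$ in $\R^n$. The following estimate is the main step of the paper.

\begin{lem}\label{l-criterion}
Extend $\rho_1$ by zero and let $W=\Phi_k*\rho_1$. Then
\begin{equation}\label{e-criterion}
k^2\Rm(W)+\Rm(\nabla W)\le4\al\,\sup_{U_1}u\ \sup_{\R^n}|\nabla W|\ \HH(S_1).
\end{equation}
\end{lem}

\begin{proof}
Denote the right side of \eqref{e-criterion} by $2\delta$. Since $\rho_1$ is bounded and has compact support, $W\in W^{2,p}(\R^n)$ for all $1<p<\infty$. So $Y=\nabla W$ is allowed in Lemmas \ref{l-vector} and \ref{l-green}. Put
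\[
I=-\int\rho_1\Delta W=\int\rho_1^2-k^2\int\rho_1W .
\]
Integrating by parts in $\R^n$, we find
\[
\int_{\R^n}(|D^2W|^2+k^2|\nabla W|^2)=\int_{\R^n}(-\Delta W)(-\Delta W+k^2W)=I.
\]
Hence by \eqref{e-split},
\begin{equation}\label{e-c1}
\E(Y)=I-\Rm(\nabla W).
\end{equation}

Recall that $0<\mu(\Ga_1)<\infty$, and let $s=N_1/\mu(\Ga_1)$. Define $\Psi=\nabla u$ on $U_1$, $\Psi=\nabla u-s$ on $\Ga_1$, and $\Psi=0$ elsewhere. By \eqref{e-ids}, $s$ is the mean of $\nabla u$ on $\Ga_1$. Therefore $\int_\Ga\Psi\,d\mu=0$ and
\begin{equation}\label{e-c2}
\int|\Psi|^2\,d\om\le\int|\nabla u|^2\,d\om_1=\int\rho_1^2-k^2\int\rho_1u .
\end{equation}
Also $|s|\mu(\Ga_1)\le\HH(S_1)$ and $c\le\sup_{U_1}u$. So \eqref{e-green} gives
\begin{equation}\label{e-c3}
\int\Psi\cdot Y\,d\om=I+\al\int_{S_1}u\,Y\cdot\nu-\al c\,s\cdot\int_{\Ga_1}Y\,d\mu\ge I-\delta .
\end{equation}
Inserting \eqref{e-c1}--\eqref{e-c3} into \eqref{e-vector}, we obtain
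\begin{equation}\label{e-c4}
k^2\int\rho_1(u-W)+\Rm(\nabla W)\le2\delta .
\end{equation}

Let $w\in H^1(\Om)$ solve $\E(w,v)=\int\rho_1v$ for all $v\in H^1(\Om)$. Since $\rho_1\le\al u\X_U$, the weak maximum principle and \eqref{e-weak} give $w\le u$. Thus
\[
\int\rho_1u\ge\int\rho_1w=\E(w)\ge2\E(w,W)-\E(W)=2\int\rho_1W-\E(W).
\]
By \eqref{e-split}, $\E(W)=\int\rho_1W-\Rm(W)$. Hence $\int\rho_1(u-W)\ge\Rm(W)$, and \eqref{e-criterion} follows from \eqref{e-c4}.
\end{proof}

\section{Contact with $\p\Om$}\label{s-contact}
The criterion applies whenever $\Rm$ is positive. Let
\[
\sigma(\Om,k)=\inf\Big\{\int_{\R^n\setminus\Om}(|\nabla v|^2+k^2v^2):\ v\in H^1(\R^n),\ \int_{\p\Om}v^2=1\Big\}.
\]
This number is positive by the trace inequality.

\begin{thm}\label{t-robin}
Suppose that $0\le\be<\sigma(\Om,\sqrt\la)$. Then the closure of every component $U_1$ of $U$ meets $\p\Om$. If $\be=0$ and $\p\Om$ is $C^2$, then $S_1\neq\emptyset$. The hypothesis on $\be$ holds if $\be=0$, and also if $\Om$ is convex and $\be<\sqrt\la$.
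\end{thm}

\begin{proof}
For all $v\in H^1(\R^n)$ we have $\Rm(v)\ge(\sigma-\be)\int_{\p\Om}v^2$. Since $W>0$ everywhere, the left side of \eqref{e-criterion} is strictly positive. So $\HH(S_1)>0$ whenever Lemma \ref{l-criterion} applies. This excludes case (a), and shows that $S_1\ne\emptyset$ in case (b).

It remains to check that $\sigma(\Om,k)\ge k$ for convex $\Om$. Let $v\in C_c^1(\R^n)$. For almost every $x\in\p\Om$,
\[
kv(x)^2\le\int_0^\infty2k\,(|v||\nabla v|)(x+t\nu)\,dt\le\int_0^\infty(|\nabla v|^2+k^2v^2)(x+t\nu)\,dt .
\]
The nearest-point projection from $\{\dist(\cdot,\Om)=t\}$ onto $\p\Om$ is $1$-Lipschitz, and it sends $x+t\nu$ to $x$. Integrating over $\p\Om$ and using the coarea formula, we get
\[
k\int_{\p\Om}v^2\le\int_{\R^n\setminus\Om}(|\nabla v|^2+k^2v^2).\qedhere
\]
\end{proof}

This proves the first two assertions of Theorem \ref{t-main}. The third is the following corollary.

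\begin{cor}\label{c-area}
Let $\be=0$ and let $\p\Om$ be smooth. Then $\HH(\p U\cap\p\Om)\ge CA^{(n-1)/n}$ for all admissible $A$, with $C=C(\Om,\ka)>0$.
\end{cor}

\begin{proof}
By \cite{MPV1}, there is $A_0=A_0(\Om,\ka)>0$ such that the inequality holds for $A\le A_0$. This is property (iii) of the introduction. For $A_0\le A<|\Om|/(1+\ka)$ we bound the contact area below by a constant. All constants below depend only on $\Om$ and $\ka$.

The infimum \eqref{e-prob} is nonincreasing in $A$, so $k\le K$. Normalize $\sup u=1$. The $W^{2,p}$ estimate gives $|\nabla u|\le C$, and hence $\int_\Om u\ge c_0>0$. Take $U_1=U$ in Lemma \ref{l-criterion}. Integrating \eqref{e-el}, we get $\int\rho_1=k^2\int_\Om u$. Thus
\[
0\le\rho_1\le\al,\qquad \int\rho_1\ge\frac{c_0\al}{1+\ka}.
\]
The formula $\Phi_k(r)=\int_0^\infty e^{-k^2t}(4\pi t)^{-n/2}e^{-r^2/4t}\,dt$ shows that
\[
0<-\Phi_K'(r)\le-\Phi_k'(r)\le Cr^{1-n}.
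\]
In particular $\sup|\nabla W|\le C\al$.

Let $\Om\subset B_R(0)$ and $P=\{x:x_1=R+1,\ |x-x_1e_1|<1\}$. The same bounds give constants $c_1,T>0$ such that for $x\in P$,
\[
-\p_1W(x)\ge2c_1\al,\qquad |\p_1W(x+Te_1)|\le c_1\al .
\]
By the Cauchy--Schwarz inequality, $\int_0^T|\p_{11}W(x+te_1)|^2\,dt\ge c_1^2\al^2/T$. Integrating over $P$ gives $\Rm(\nabla W)\ge c_2\al^2$. Now \eqref{e-criterion} yields $c_2\al^2\le C\al^2\HH(S_1)$, and $S_1\subset\p U\cap\p\Om$.
\end{proof}

\section{Connected components of $\{u>c\}$ in convex domains}\label{s-convex}
In this section $\be=0$, and $\Om$ is convex with $C^2$ boundary. Let $\II\ge0$ be the second fundamental form of $\p\Om$. For $w\in H^2(\Om)$ with $\p_\nu w=0$, \cite[Theorem 3.1.1.1]{Gr} gives
\begin{equation}\label{e-reilly}
\int_\Om|D^2w|^2=\int_\Om(\Delta w)^2-\int_{\p\Om}\II(\nabla w,\nabla w).
\end{equation}
This identity lets us move several components at once, each at its own speed.

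\begin{lem}\label{l-several}
Let $U$ be the disjoint union of $U_1,\dots,U_J$, each a nonempty union of components. Define $\rho_j$, $\Ga_j$ and $N_j$ as in section \ref{s-criterion}. Suppose that $\sum b_jN_j=0$ for some real numbers $b_j$. Then $b_1=\dots=b_J$.

If moreover $b_1\ne0$, then $\II(\nabla u,\nabla u)=0$ on $\p\Om$, and equality holds in \eqref{e-vector} for $\Psi=Y=\nabla u$.
\end{lem}

\begin{proof}
Let $w_j\in W^{2,p}(\Om)$ solve
\[
-\Delta w_j+k^2w_j=\rho_j\ \text{ in }\Om,\qquad \p_\nu w_j=0\ \text{ on }\p\Om.
\]
Then $w_j>0$ and $u=\sum w_j$. The numbers $a_{jl}=\int\rho_jw_l=\E(w_j,w_l)$ are positive and symmetric. Put
\[
\rho=\sum b_j\rho_j,\qquad w=\sum b_jw_j,\qquad I=-\int\rho\Delta w=\int\rho^2-k^2\sum_{j,l}b_jb_la_{jl}.
\]
Let $Y=\nabla w$, and let $\Psi=b_j\nabla u$ on $U_j\cup\Ga_j$. By \eqref{e-ids}, $\int_\Ga\Psi\,d\mu=\sum b_jN_j=0$. Since $Y\cdot\nu=0$, Lemma \ref{l-green} gives
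\[
\int\Psi\cdot Y\,d\om=I,\qquad \int|\Psi|^2\,d\om=\int\rho^2-k^2\sum_{j,l}b_j^2a_{jl}.
\]
By \eqref{e-reilly}, $\E(Y)=I-\int_{\p\Om}\II(\nabla w,\nabla w)$. So \eqref{e-vector} is equivalent to
\begin{equation}\label{e-graph}
\frac{k^2}2\sum_{j,l}a_{jl}(b_j-b_l)^2+\int_{\p\Om}\II(\nabla w,\nabla w)\le0 .
\end{equation}
Both terms are nonnegative, so both vanish and \eqref{e-vector} is an equality. Hence the $b_j$ are all equal, $w=b_1u$ and $\Psi=b_1\nabla u$. The remaining assertions follow.
\end{proof}

We next exclude the case of equal coefficients.

\begin{lem}\label{l-nonzero}
Let $S=\p\Om\cap\{u>c\}$. Then $\int_S\nu\,d\HH\ne0$.
\end{lem}

\begin{proof}
Suppose not, and apply Lemma \ref{l-several} with $J=1$ and $b_1=1$. Then $Y=\nabla u$ maximizes $2\int\nabla u\cdot Y\,d\om-\E(Y)$ among the fields allowed in Lemma \ref{l-vector}. Write $\rho=\al u\X_U$. For every $Z\in C_c^\infty(\R^n;\R^n)$, the first variation and \eqref{e-green} give
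\begin{equation}\label{e-n1}
\E(\nabla u,Z)=\int Z\cdot\nabla u\,d\om=-\int_\Om\rho\dv Z+\al\int_Su\,Z\cdot\nu .
\end{equation}

The form $\II$ is positive definite at a point of $\p\Om$ farthest from the origin. So it is positive definite on $B\cap\p\Om$ for a small ball $B$ about that point. By Lemma \ref{l-several} and the Neumann condition, $\nabla u=0$ on $B\cap\p\Om$.

Let $Z$ be supported in $B$. Two integrations by parts, neither of which has a boundary term, give
\[
\sum_i\int_\Om\nabla\p_iu\cdot\nabla Z_i=\int_\Om\Delta u\,\dv Z .
\]
Since $\Delta u=k^2u-\rho$, it follows that
\begin{equation}\label{e-n2}
\E(\nabla u,Z)=-\int_\Om\rho\dv Z+k^2\int_{\p\Om}u\,Z\cdot\nu .
\end{equation}
Comparing \eqref{e-n1} and \eqref{e-n2}, we get $k^2u=\al u\X_S$ almost everywhere on $B\cap\p\Om$. This is impossible, because $u>0$ and $0<k^2<\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-convex}]
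Suppose that $\sum b_jN_j=0$ for finitely many components $U_j$, with the $b_j$ not all zero. If other components exist, add their union to the list with coefficient $0$. By Lemma \ref{l-several}, all coefficients are equal. So $\int_S\nu=\sum N_j=0$, contrary to Lemma \ref{l-nonzero}.

Finally, suppose that $\Om=-\Om$ and $U=-U$. The principal eigenvalue is simple, so $u$ is even. Then $S=-S$ and $\int_S\nu=0$, which is again impossible.
\end{proof}

The argument also covers the periodic problem of \cite{BHR}, where rectangular cells are treated by Steiner symmetrization.

\begin{cor}
If $\Om$ is replaced by any flat torus of dimension $n\ge2$, then $U$ is connected.
\end{cor}

\begin{proof}
Section \ref{s_placeholder_free}Lemmas \ref{l-second}--\ref{l-vector}, \ref{l-green} and \ref{l-several} hold with the same proofs, with no boundary terms and with every $N_j$ equal to $0$. If $U$ were disconnected, we could apply Lemma \ref{l-several} with $J=2$, $b_1=1$ and $b_2=0$, a contradiction.
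\end{proof}

\section{Connected components of $\{u>c\}$ in general domains}\label{s-general}
We now show that the number of components is not bounded without convexity. We use chambers joined by thin channels. The reduction to a finite-dimensional problem is classical for Neumann eigenvalues \cite{JM}, and we include the short argument.

Fix $\ka>0$ and $J\ge2$, and let $q=1/(1+\ka)$. Choose $\eta>0$, $A$ and an integer $L$ such that
\begin{equation}\label{e-param}
J-1+q+\eta<A<J<Lq .
\end{equation}
Take smooth, bounded, simply connected planar domains $C_0,\dots,C_L$ with disjoint closures, such that $|C_0|=\eta$ and $|C_j|=1$ for $j\ge1$. Arrange them so that each $C_j$, $j\ge1$, is joined to $C_0$ by a segment of length $1$. We require that the segments be disjoint and meet the chambers only at their ends. Near each end, the boundary of the chamber is to be straight and perpendicular to the segment.

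Thicken the $j$th segment to a rectangle $R_j$ of width $\ep$. Round off the reentrant corners by adding $\ep$-dilates of a fixed fillet. This gives a smooth simply connected domain $\Om_\ep$. By \eqref{e-param}, $A$ is admissible for $\Om_\ep$.

For $z\in\R^{L+1}$, and $\te\in[0,1]^{L+1}$ with $\sum|C_j|\te_j=A$, put
\[
D(z)=\sum_{j=1}^L(z_j-z_0)^2,\qquad M(z,\te)=\sum_{j=0}^L|C_j|\big((1+\ka)\te_j-1\big)z_j^2 .
\]
Let $\La$ be the infimum of $D/M$ over the pairs with $M>0$. It is finite, as one sees by taking $\te_1=z_1=1$ and $z_j=0$ for $j\neq1$.

\begin{lem}\label{l-limit}
Let $\ep\to0$ along a sequence, and let $(u_\ep,U_\ep)$ be minimizing configurations in $\Om_\ep$ with $\int u_\ep^2=1$. Along a subsequence,
\[
u_\ep\to z_j\ \text{ in }H^1(C_j),\qquad |U_\ep\cap C_j|\to|C_j|\te_j,
\]
where the $z_j$ are nonnegative constants and $(z,\te)$ attains $\La$. Moreover $\La>0$.
\end{lem}

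\begin{proof}
Given a pair $(z,\te)$ with $M>0$, choose $F$ inside the chambers with $|F\cap C_j|=|C_j|\te_j$. Test \eqref{e-prob} with a function that equals $z_j$ on $C_j$, is constant near the ends of the channels, and is affine along the rest of each channel. This gives
\[
\limsup\la_\ep/\ep\le\La .
\]
Hence $\int|\nabla u_\ep|^2\le\ka\la_\ep=O(\ep)$.

Let $\bar u_j$ be the mean of $u_\ep$ over $C_j$. By the Poincar\'e inequality, $\|u_\ep-\bar u_j\|_{H^1(C_j)}=O(\ep^{1/2})$. Pass to a subsequence such that $\bar u_j\to z_j$ and $|U_\ep\cap C_j|\to|C_j|\te_j$. The area outside the chambers is $O(\ep)$, so $\sum|C_j|\te_j=A$.

Let $I_\ep\subset\p C_j$ be an end of a channel. The trace embedding $H^1(C_j)\to L^4(\p C_j)$ gives
\[
\frac1\ep\int_{I_\ep}|u_\ep-\bar u_j|^4=O(\ep).
\]
Integrating along the channels, we deduce that
\[
\liminf\frac1\ep\int_{R_j}|\nabla u_\ep|^2\ge(z_j-z_0)^2,\qquad \int_{R_j}u_\ep^2=O(\ep).
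\]
By the Poincar\'e inequality at scale $\ep$, the integral of $u_\ep^2$ over the fillets also tends to $0$. Therefore
\[
\sum|C_j|z_j^2=1,\qquad 0\le\int m_{U_\ep}u_\ep^2\to M(z,\te),\qquad D(z)\le\La M(z,\te).
\]
If all the $z_j$ were equal, then $M(z,\te)=z_0^2\big((1+\ka)A-L-\eta\big)<0$, which is false. So $D(z)>0$. It follows that $M(z,\te)>0$, that $(z,\te)$ attains $\La$, and that $\La>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-many}]
We show that $\Om_\ep$ has the required property for all small $\ep$. It is enough to prove this along the subsequence in Lemma \ref{l-limit}. Write $U_\ep=\{u_\ep>c_\ep\}$.

Minimality with respect to $z$ gives
\begin{align}
z_j-z_0&=\La\big((1+\ka)\te_j-1\big)z_j\qquad(j\ge1),\label{e-d1}\\
\sum_{j\ge1}(z_0-z_j)&=\La\eta\big((1+\ka)\te_0-1\big)z_0 .\label{e-d2}
\end{align}
If $z_0=0$, then \eqref{e-d2} forces $z=0$. So $z_0>0$, and then all $z_j>0$ by \eqref{e-d1}.

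If $0<\te_j<1$, then both $U_\ep$ and its complement occupy a fixed fraction of $C_j$. Since $u_\ep\to z_j$ in $L^2(C_j)$, this implies $c_\ep\to z_j$.

Suppose that $0<\te_j<1$ and $0<\te_l<1$ for two distinct indices $j,l\ge1$. Then $z_j=z_l$. Raising $\te_j$ and lowering $\te_l$ by the same small amount leaves $M$ unchanged. We obtain a second minimizing pair with the same $z$ and a different $\te_j$, which contradicts \eqref{e-d1}. So at most one of $\te_1,\dots,\te_L$ lies in $(0,1)$.

By \eqref{e-param}, we have $J-1+q<\sum_{j\ge1}\te_j<J$. Hence exactly $J-1$ of these numbers equal $1$, and one more, say $\te_l$, lies in $(q,1)$. By \eqref{e-d1},
\[
\lim c_\ep=z_l>z_0 .
\]

About the end in $\p C_0$ of the $j$th segment, draw a semicircle $\gamma_j\subset\ol{C_0}$ of small fixed radius. It separates $C_j$ from the other outer chambers in $\Om_\ep$. Near $\gamma_j$ the domain does not depend on $\ep$, and $|\Delta u_\ep|\le C\ep u_\ep$. Interior and Neumann boundary estimates therefore give $u_\ep\to z_0$ uniformly on $\gamma_j$. For small $\ep$, the set $U_\ep$ thus misses every $\gamma_j$. It meets at least $J$ of the outer chambers, so it has at least $J$ components.

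The maximum of $u_\ep$ over the closure of a component is greater than $c_\ep$. A point where it is attained is therefore a local maximum point in $\ol{\Om_\ep}$, and it lies in the closure of no other component. This gives $J$ distinct local maximum points.
\end{proof}

Together, Corollary \ref{c-area} and Theorem \ref{t-many} answer the question of \cite{MPV1}.

\begin{cor}
Let $\be=0$ and $\ka>0$. Property \textup{(iii)} holds in every smooth bounded domain for every admissible volume, with a constant depending only on $\Om$ and $\ka$. There are a smooth simply connected planar domain and an admissible volume for which \textup{(i)} and \textup{(ii)} both fail.
\end{cor}

\end{document}
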